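\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IG}{\mathrm{IG}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\title[The growth of identifiability degrees]{The growth of the identifiability degree\\ of Gaussian mixtures}
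\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moment equations for a mixture of $k$ univariate Gaussians have finitely many complex solutions. Their number $N_k$, up to label swapping, has been computed only for $k\leq 4$, beginning with Pearson's value $N_2=9$. We prove that $N_k=((\cc+o(1))k)^k$, where
\[\cc=\frac{9}{2e^2}\,\min_{z>0}\Big(1+\frac1z\Big)^{3z+1}=9.485\ldots.\]
In particular, the B\'ezout bound given by the degree of the moment variety is exponentially too large, while a weighted version of it is sharp up to a subexponential factor. We also show that mixtures of gamma or inverse Gaussian distributions have at least $N_k$ solutions, and we bound their growth rates from above.
\end{abstract}

\maketitle

\section{Introduction}

Consider a sample drawn from a mixture of $k$ univariate Gaussians, with unknown weights $a_i$, means $\mu_i$ and variances $v_i$. The \emph{method of moments} estimates these $3k$ numbers by solving
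\begin{equation}\label{eq:system}
\sum_{i=1}^k a_i\,m_r(\mu_i,v_i)=\widetilde m_r,\qquad r=0,\ldots,3k-1.
\end{equation}
Here the polynomial $m_r(\mu,v)$ is the $r$th moment of a Gaussian, and $\widetilde m_r$ is the $r$th sample moment. For generic right-hand sides, the number of complex solutions up to permutation of the components is the \emph{identifiability degree} $N_k$. It is the algebraic degree of the estimator, and the number of paths that a parameter homotopy must track to find all candidate estimates. The degrees $N_k^\Gamma$ and $N_k^\IG$ for the gamma and inverse Gaussian distributions are defined in the same way.

The moments of order at most $d$ of one component parameterize a surface $\M_d\subseteq\mathbb P^d$, the \emph{moment variety}. The identifiability degree counts the $k$-secant $(k-1)$-planes of $\M_{3k-1}$ through a general point.

\subsection*{Previous work on identifiability degrees}
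Pearson \cite{Pea94} found $N_2=9$ in 1894. The values $N_3=225$ and $N_4=10\,350$ come from computations in \cite{AFS16} and \cite{ALR16}. The latter is numerical, and it contradicts the formula $((2k-1)!!)^2$ suggested by the earlier values. Am\'endola, Ranestad and Sturmfels \cite{ARS18} proved that \eqref{eq:system} has a finite, nonzero number of solutions for every $k$. Lindberg, Am\'endola and Rodriguez \cite{LAR21} bounded the number of solutions for submodels with known weights.

Our starting point is the paper of Henriksson, Seccia and Yu \cite{HSY23}. They found the ideals and degrees of the gamma and inverse Gaussian moment varieties, and gave numerical lower bounds for $N_k^\Gamma$ and $N_k^\IG$ when $k\leq4$. Finiteness for these two families was proved in \cite{HRSY24}. For a smooth surface in a sufficiently positive embedding, secant planes are counted by Lehn's formula \cite{MOP19,Voi19}, but moment varieties do not satisfy its hypotheses.

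\subsection*{Main contributions}
Our main result, Theorem~\ref{thm:main}, determines the exponential growth of the sequence $1,9,225,10\,350,\ldots$:
\[\lim_{k\to\infty}\frac{N_k^{1/k}}{k}=\cc=9.485\ldots.\]
The B\'ezout bound $N_k\leq(\deg\M_{3k-1})^k/k!$ would give $9e/2=12.23\ldots$ instead. The correct constant arises by giving the $r$th moment the weight $z+r/(3k)$ and optimizing over $z$. The substance of the theorem is that the excess intersections which remain after this reweighting cost only a factor $e^{o(k)}$. We prove this without classifying them.

For the other two families, Theorem~\ref{thm:others} shows that $N_k^\Gamma\geq N_k$ and $N_k^\IG\geq N_k$ for all $k$. It confines their growth constants to $[\cc,11.81]$ and $[\cc,2\cc]$, respectively. We do not determine these two constants, and we do not obtain an exact formula for $N_k$.

\subsection*{Applications of analytic techniques}
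We write the degree of a secant variety as a Gaussian integral of a squared Jacobian, in the tradition of \cite{EK95}. The integrand is nonnegative, so degenerate configurations can be discarded. We evaluate the rest in a Hermitian metric for which the tangent spaces of $\M_d$ are evenly spread. This choice is modeled on balanced metrics \cite{Don01}, and the optimization over $z$ on volume minimization in Sasakian geometry \cite{MSY08}. In this metric the Jacobian follows the Marchenko--Pastur law \cite{MP67}, which we prove by adapting the resolvent method of \cite{BZ08,PP09}. This handles secant varieties of small relative codimension. Two further steps, one analytic and one using valuations, bring the codimension down to zero.

\subsection*{Outline of the paper}
In \S\ref{sec:prelim} we collect facts on degrees and Hermite functions. In \S\ref{sec:main} we state the main theorem and reduce it to an estimate for secant degrees. We construct the metric in \S\ref{sec:balanced} and prove that estimate in \S\ref{sec:random}. The gamma and inverse Gaussian distributions are treated in \S\ref{sec:others}, and \S\ref{sec:future} lists open problems.

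\subsection*{Notation and conventions}
We write $L=d+1$ for the number of moments, including $m_0$. For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms. The letters $c,C$ denote positive absolute constants, which may change from line to line. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $L\to\infty$ or $k\to\infty$, and may depend on all auxiliary parameters.

\section{Preliminaries}\label{sec:prelim}

\subsection{Secant varieties and their degrees}
The \emph{degree} of a rational map $\CC^n\dashrightarrow\CC^n$ is the cardinality of its generic fiber. No fiber contains more points with invertible Jacobian than this.

Let $y(a,\mu,v)=a\,(m_r(\mu,v))_{0\leq r<L}$, where $\sum_r m_r(\mu,v)t^r/r!=\exp(\mu t+vt^2/2)$, and put
\[\Phi_{k,L}=(M_0,\ldots,M_{L-1})=\sum_{i=1}^k y(a_i,\mu_i,v_i)\colon\CC^{3k}\to\CC^L.\]
The closure $Y$ of the image is the affine cone over $\Sec_k(\M_{L-1})$. If $\dim Y=3k$, let $D_{k,L}$ be $\deg Y$ times the cardinality of the generic fiber over $Y$. Otherwise let $D_{k,L}=0$. Thus $D_{k,3k}=k!\,N_k$.

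\begin{lemma}\label{lem:volume}
Write $\Phi=\Phi_{k,L}$.
\begin{enumerate}
\item For every Hermitian inner product on $\CC^L$, every $x\in\CC^L$ and every $\eps>0$,
\[\int_{\CC^{3k}}e^{-|x+\Phi|^2/\eps}\det(d\Phi^*d\Phi)\leq(\pi\eps)^{3k}D_{k,L},\]
with equality if $x=0$.
\item For every basis of $\CC^L$ we have $D_{k,L}\leq\sum_{|J|=3k}\deg(\mathrm{pr}_J\circ\Phi)$, where the $\mathrm{pr}_J$ are the coordinate projections.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of an $n$-dimensional algebraic cone $Y$ in a ball of radius $R$ has volume at most $\deg(Y)\pi^nR^{2n}/n!$, with equality for balls centered at the vertex \cite[\S15]{Chi89}. The area formula gives (1). For (2), make the basis orthonormal, and apply (1), the Cauchy--Binet formula and the inequality $|\Phi|\geq|\mathrm{pr}_J\Phi|$.
\end{proof}

\subsection{Background on Hermite functions}
Let $\mathrm{He}_r(x)=m_r(x,-1)$ be the Hermite polynomials. The functions $u_r(x)=(\sqrt{2\pi}\,r!)^{-1/2}\mathrm{He}_r(x)e^{-x^2/4}$ are an orthonormal basis of $L^2(\RR)$. They satisfy
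\[xu_r=\sqrt r\,u_{r-1}+\sqrt{r+1}\,u_{r+1},\qquad u_r'=\sqrt r\,u_{r-1}-\tfrac x2u_r.\]
Put $\psi_r(p)=\sqrt{2\pi}\,L^{-1/4}u_r(2\sqrt L\,p)$ and $\psi=(\psi_0,\ldots,\psi_{L-1})^\top$. Define operators on $\CC^L$ by
\[(Wy)_r=\sqrt{r/L}\;y_{r-1},\qquad(\Lambda y)_r=(r/L)\,y_r,\qquad U_\varphi=e^{i\varphi L\Lambda}.\]
The formulas above give
\begin{gather}
\int_\RR\psi\psi^*\,dp=\frac\pi L I,\qquad
\psi\Big(p+\frac\zeta{2L}\Big)=e^{-p\zeta-\zeta^2/4L}\,e^{\zeta W}\psi(p),\label{eq:h1}\\
(W+W^*)\psi=2p\psi-\psi_L\,e_{L-1},\qquad W^2\psi=2pW\psi-\Lambda\psi.\label{eq:h2}
\end{gather}
A unit vector $f$ in the span of $u_0,\ldots,u_{L-1}$ has $\|xf\|\leq2\sqrt L$ and $|f(x)|^2\leq\|f\|\|f'\|\leq\sqrt L$. The second bound shows that $|\psi(p)|^2\leq2\pi$ for real $p$.

In analytic arguments we use the coordinates $y_r/\sqrt{r!}$ on the space of moments. Since $m_r(\lambda x,-\lambda^2)=\lambda^r\mathrm{He}_r(x)$, the multiples of
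\begin{equation}\label{eq:chart}
e^{\zeta_2\Lambda}\psi(\zeta_1/2L)
\end{equation}
are then the vectors $y(a,\mu,v)$ with $\mu=e^{\zeta_2/L}\zeta_1/\sqrt L$ and $v=-e^{2\zeta_2/L}$. For $0\leq\im\zeta_2<2\pi L$, the map $(\zeta_1,\zeta_2)\mapsto(\mu,v)$ is two-to-one, and it is injective where $\re\zeta_1>0$.

The first lemma says that $\psi(p)$ behaves like length measure on the chord $\{p+is:s\in I_p\}$ of the unit disc. Here and below,
\[I_p=\big[-\sqrt{1-p^2},\sqrt{1-p^2}\,\big],\qquad t=p^2+s^2.\]

\begin{lemma}\label{lem:chord}
For $g\in C[0,1]$ and $j,l\geq0$, locally uniformly in $p\in(0,1)$,
\[\langle g(\Lambda)W^j\psi,W^l\psi\rangle\longrightarrow\int_{I_p}g(t)(p+is)^j(p-is)^l\,ds.\]
\end{lemma}

\begin{proof}
We use the classical semicircle limit $n^{-1/2}\sum_{r<n}u_r(2\sqrt n\,p)^2\to\pi^{-1}\sqrt{1-p^2}$, which holds locally uniformly on $(-1,1)$. It follows from the Christoffel--Darboux formula and the Plancherel--Rotach asymptotics \cite[Theorem 8.22.9]{Sze75}. It gives $\sum_{r<tL}\psi_r(p)^2\to2\sqrt{t-p^2}$ for all $t>p^2$. This proves the case $j=l=0$, and shows that $\psi_{L-1}(p)$ and $\psi_L(p)$ tend to $0$.

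Now $\psi$ is real, $\|[g(\Lambda),W]\|\to0$, and $W^*W=\Lambda+1/L$ except in the last coordinate. With the first identity in \eqref{eq:h2}, this gives the cases $j,l\leq1$. The rest follow by induction from the second identity, since $(p+is)^2=2p(p+is)-t$.
\end{proof}

For an $L\times L$ matrix $A$, put $\Rad_A(p,\varphi)=\langle AU_\varphi\psi(p),U_\varphi\psi(p)\rangle$ on $\RR\times[0,2\pi]$. This is a Radon transform of the Wigner function of $A$, familiar from quantum tomography \cite{VR89}. We need its smoothing property, uniformly in $L$.

\begin{lemma}\label{lem:radon}
Let $\|A\|\leq1$.
\begin{enumerate}
\item $\iint|\Rad_A(p+h,\varphi)-\Rad_A(p,\varphi)|^2\,dp\,d\varphi\leq C|h|$.
\item For every $\gamma>0$, the function $\Rad_A$ is within $L^2$-distance $\gamma$ of a function whose supremum and Lipschitz constant are bounded in terms of $\gamma$ alone.
\end{enumerate}
\end{lemma}

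\begin{proof}
Identify $\CC^L$ with the span of $u_0,\ldots,u_{L-1}$. Let $\mathsf au_r=\sqrt r\,u_{r-1}$ and $V(\zeta)=\exp(i\zeta\mathsf a^*+i\bar\zeta\mathsf a)$. Plancherel's theorem for the Weyl transform \cite[Chapter 1]{Fol89} states that $\int_\CC|\tr(AV(\zeta))|^2=\pi\|A\|_2^2$. Since $\mathsf a+\mathsf a^*$ is multiplication by $x$,
\[\widehat\Rad_A(\tau,\varphi):=\int\Rad_A(p,\varphi)e^{i\tau p}\,dp=\frac\pi L\tr\Big(AV\Big(\frac{\tau e^{i\varphi}}{2\sqrt L}\Big)\Big).\]
Polar coordinates give $\iint|\tau||\widehat\Rad_A|^2\,d\tau\,d\varphi=8\pi^3\|A\|_2^2/L\leq C$. This proves (1), because $|e^{i\tau h}-1|^2\leq2|\tau h|$.

It also shows that discarding the frequencies $|\tau|>C\gamma^{-2}$ changes $\Rad_A$ by at most $\gamma$ in $L^2$. Clearly $|\widehat\Rad_A|\leq\pi$. The identity $[\mathsf a^*\mathsf a,V(\zeta)]=V(\zeta)(i\zeta\mathsf a^*-i\bar\zeta\mathsf a+|\zeta|^2)$ gives $|\partial_\varphi\widehat\Rad_A|\leq C(1+\tau^2)$. Fourier inversion now proves (2).
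\end{proof}

\section{Gaussian identifiability degrees}\label{sec:main}

The function $(3z+1)\log(1+1/z)$ has second derivative $(1-z)/(z+z^2)^2$. Its first derivative therefore increases from $-\infty$ and then decreases to $0$, so there is a unique minimizer. From now on $z$ denotes this number. It satisfies
\begin{equation}\label{eq:z}
3\log\Big(1+\frac1z\Big)=\frac1z+\frac2{1+z},\qquad0.55<z<0.551.
\end{equation}
Set
\[\kappa=2z(1+z)^2,\qquad\bb=\frac1\kappa\exp\Big(3\int_0^1\log(z+t)\,dt\Big)=\frac{(1+1/z)^{3z+1}}{2e^3},\qquad\cc=9e\,\bb.\]

\begin{theorem}\label{thm:main}
The identifiability degree of $k$-mixtures of univariate Gaussians satisfies
\[N_k=(\cc k)^k\,e^{o(k)}.\]
\end{theorem}

By Stirling's formula, the claim is that $k!\,N_k=(9\bb k^2)^ke^{o(k)}$. We begin with the upper bound.

\begin{proposition}\label{prop:upper}
For $k\geq2$, $d=3k-1$ and every positive integer $w$,
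\[k!\,N_k\leq\bigg(\frac{\binom d2}{w(w+d-1)(w+d)}\bigg)^{k}\;\prod_{r=0}^d(w+r).\]
\end{proposition}

\begin{proof}
The family is closed under scaling, so the coordinate ring $R$ of $\M_d$ is graded by $\deg m_r=w+r$. Let $V=\lim_{t\to1^-}(1-t)^3\operatorname{HS}_R(t)$, where $\operatorname{HS}$ is the Hilbert series. If $N_k>0$, then $R^{\otimes k}$ contains the polynomial ring $\CC[M_0,\ldots,M_d]$, and the extension of fraction fields has degree $k!\,N_k$. A basis of this extension can be chosen among the homogeneous elements of $R^{\otimes k}$, and it spans a graded free submodule. Comparing Hilbert series as $t\to1^-$ gives
\begin{equation}\label{eq:bezout}
k!\,N_k\leq V^k\prod_{r=0}^d(w+r).
\end{equation}

The recurrence $m_{i+1}=\mu m_i+iv\,m_{i-1}$ shows that the $3$-minors of the matrix with columns $(im_{i-1},m_i,m_{i+1})^\top$, $0\leq i<d$, vanish on $\M_d$; see \cite[Proposition 2]{AFS16}. Order monomials of equal degree so that those with the smallest sum of squared indices lead. The minor on columns $i<j<l$ then has leading monomial $m_{i+1}m_jm_{l-1}$. So the initial ideal contains $(m_1,\ldots,m_{d-2})^3$. The quotient by this cube is free of rank $\binom d2$ over $\CC[m_0,m_{d-1},m_d]$, which gives the required bound on $V$.
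\end{proof}

The lower bound is assembled from three propositions. The first turns the degree of a secant variety of very small codimension into an identifiability degree.

\begin{proposition}\label{prop:complete}
If $L=3k+h$ with $h\geq0$, then $(k+h)!\,N_{k+h}\geq4^{-h}\binom Lh^{-1}D_{k,L}$.
\end{proposition}

\begin{proof}
Put $n=k+h$, and assume $D_{k,L}>0$. Apply Lemma~\ref{lem:volume}(2) to a basis of vectors of the form $y(1,\mu,v)$. We find $h$ such vectors for which $\Phi_{k,L}$, taken modulo their span, has degree at least $D_{k,L}/\binom Lh$. Regard them as $h$ further components, with free weights but prescribed means and variances. It follows that the map
\begin{equation}\label{eq:frozen}
(M_0,\ldots,M_{L-1},\ \mu_{k+1},\ldots,\mu_n,\ v_{k+1},\ldots,v_n)\colon\CC^{3n}\to\CC^{3n}
\end{equation}
has degree at least $D_{k,L}/\binom Lh$, where $M_r$ now denotes a moment of the $n$-mixture. We replace $\mu_{k+1},\ldots,\mu_n,v_{k+1},\ldots,v_n$, in this order, by $M_L,\ldots,M_{3n-1}$. It suffices to show that each replacement at most halves the degree.

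Let $\mathbb K$ be the field of rational functions in the parameters, with the derivation
\[\partial a_i=a_i\mu_i,\qquad\partial\mu_i=v_i,\qquad\partial v_i=0.\]
It acts on $a_i\exp(\mu_it+v_it^2/2)$ as $d/dt$, so $\partial M_r=M_{r+1}$. Suppose that we are about to replace the coordinate $b$ by $M_j$. Let $F$ be the field generated by the other $3n-1$ functions $f$ in the current list. The current degree is $[\mathbb K:F(b)]$, and
\[\partial=\sum_f(\partial f)\,\partial_f+\frac{\partial b}b\;b\partial_b.\]
By our choice of order, $\partial b$ and all $\partial f$ lie in $F$, except for $\partial M_{j-1}=M_j$.

Consider a place of the function field $\mathbb K/F$ at which $b$ has a pole, with absolute value $|\cdot|$. The completion is $F'((\tau))$, where $F'/F$ is finite and $b=b_0\tau^{-l}$ with $b_0\in F'$ and $l\geq1$. The derivations $\partial_f$ and $b\partial_b$ preserve $F'$ and send $\tau$ into $F'\tau$. Hence they do not increase absolute values. Therefore
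\[|\partial x|\leq\max(1,|M_j|)\,|x|\qquad\text{for all }x\in\mathbb K.\]
Taking $x=a_i$ gives $|\mu_i|\leq\max(1,|M_j|)$. Taking $x=\mu_i$ then gives $|v_i|\leq\max(1,|M_j|)^2$. So at every pole of $b$, the function $M_j$ has a pole of at least half the order. In particular $M_j$ is transcendental over $F$. Comparing degrees of pole divisors gives $[\mathbb K:F(M_j)]\geq\frac12[\mathbb K:F(b)]$.
\end{proof}

The second proposition adds one component at a time. Its point is that the loss, compared with $\deg\M_{L-1}$, depends only on the relative codimension.

\begin{proposition}\label{prop:add}
If $L$ is large and $\sigma=1-3k/L\geq(\log L)^{-3}$, then $D_{k+1,L}\geq c\,\sigma^{22}L^2D_{k,L}$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:volume}(1) with $x=0$ and $\eps=1$. Adding a component $y$ multiplies the Gram determinant by $\det(dy^*P\,dy)$, where $P$ projects onto the orthogonal complement of the image of $d\Phi_{k,L}$. This factor does not depend on the phase of the weight of $y$. By Jensen's inequality, the average of $e^{-|\Phi_{k,L}+y|^2}$ over that phase is at least $e^{-|\Phi_{k,L}|^2-|y|^2}$. So it suffices to prove
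\begin{equation}\label{eq:onestep}
\int_{\CC^3}e^{-|y|^2}\det(dy^*P\,dy)\geq c\,\sigma^{22}L^2
\end{equation}
for every orthogonal projection $P$ of rank $\sigma L$.

Put $f(x)=PU_\varphi\psi(x/2L)$, and let $B(p,\varphi)$ be the Gram matrix of $f,f',f''$ at $x=2Lp$. By \eqref{eq:h1},
\[f'=PU_\varphi(W-p)\psi,\qquad f''=PU_\varphi\big((W-p)^2-\tfrac1{2L}\big)\psi.\]
These vectors are bounded for $|p|\leq3$. Since $U_\varphi W=e^{i\varphi}WU_\varphi$, the entries of $B$ are combinations of functions $\Rad_A$ with $\|A\|\leq1$, whose coefficients are fixed polynomials in $p$, $e^{\pm i\varphi}$ and $1/L$.

Let $\ell=L^{1/4}$. Fix a smooth real function $\chi$ supported in $[-1,1]$ with $\int\chi^2=1$, and set $\bar B(p,\varphi)=\int\chi(s)^2B(p+\ell s/2L,\varphi)\,ds$. By Lemma~\ref{lem:radon}(1), the integral of $\|B-\bar B\|^2$ over $|p|\leq2$ is at most $CL^{-3/4}$. So on this region $\|B-\bar B\|\leq1/\ell$ outside a set of measure $C/\ell$.

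We claim that, for $|p|\leq2$,
\begin{equation}\label{eq:lmin}
\lambda_{\min}(\bar B)\geq c\,n^7-C/\ell,\qquad\text{where }n=\bar B_{00}\leq C.
\end{equation}
Let $g(s)=\ell^{-1/2}\chi(s/\ell)f(2Lp+s)$. Then $\|g\|_{L^2}^2=n$ and $\|g'\|_{L^2}\leq C$. Also $|\hat g|\leq C$, by Bessel's inequality and $\int ff^*dx=2\pi P$. A unit vector in $\CC^3$ is the coefficient vector of a polynomial $Q$ of degree at most $2$, and $\bar B$ takes the value $\|Q(d/ds)g\|_{L^2}^2+O(1/\ell)$ on it.

At least half of the mass of $|\hat g|^2$ lies in $[-R,R]$, where $R=Cn^{-1/2}\geq1$. By the Remez inequality, the subset of this interval where $|Q(i\tau)|\leq\theta$ has length at most $CR\sqrt\theta$. For $\theta=cn^3$ it carries at most a quarter of the mass, since $|\hat g|\leq C$. Plancherel's theorem gives \eqref{eq:lmin}.

For each $\varphi$ we have $B_{00}=\Rad_P\leq2\pi$, $\int\Rad_P\,dp=\pi\sigma$ and $\int p^2\Rad_P\,dp\leq\pi\sigma$. Hence $B_{00}\geq\sigma/4$ on a subset of $[-2,2]$ of measure at least $c\sigma$. As $1/\ell$ is negligible against every power of $\sigma$, we obtain
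\[\iint_{|p|\leq2}\det B\,dp\,d\varphi\geq c\,\sigma^{22}.\]

Finally, let $E(\zeta_1,\zeta_2)$ be the vector \eqref{eq:chart}, and let $\Delta=|PE\wedge P\partial_1E\wedge P\partial_2E|^2$. By \eqref{eq:h2}, $\Lambda\psi=(p^2-(W-p)^2)\psi$, so $\Delta(2Lp,iL\varphi)=\det B(p,\varphi)$. The function $\Delta$ is plurisubharmonic, and periodic in $\im\zeta_2$. By the mean value inequality, its integral over
\[|\re\zeta_1|\leq4L+1,\quad|\im\zeta_1|\leq1,\quad|\re\zeta_2|\leq1,\quad0\leq\im\zeta_2<2\pi L\]
is at least $c\,\sigma^{22}L^2$. On this region $|E|\leq C$ by \eqref{eq:h1}. In the coordinates $y=\alpha E$, the integrand in \eqref{eq:onestep} is $|\alpha|^4e^{-|\alpha E|^2}\Delta$. Integrating over $|\alpha|\leq1$ proves \eqref{eq:onestep}.
\end{proof}

The third proposition produces the constant. We prove it in \S\ref{sec:balanced} and \S\ref{sec:random}.

\begin{proposition}\label{prop:bulk}
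For every small $\eps>0$ and all $L\geq L_0(\eps)$, there is an integer $k'$ with $2\eps\leq1-3k'/L\leq4\eps$ such that
\[D_{k',L}\geq(\bb L^2)^{k'}e^{-C\eps\log(1/\eps)L}.\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} with $w=\lceil3kz\rceil$ gives $k!\,N_k\leq(9\bb k^2)^ke^{o(k)}$.

For the converse, let $n$ be large, and put $h=\lceil n/\log^2n\rceil$, $k=n-h$ and $L=3k+h$. Fix $\eps$ and take $k'$ from Proposition~\ref{prop:bulk}. Apply Proposition~\ref{prop:add} successively to $k',\ldots,k-1$. This is allowed because $h/L\geq(\log L)^{-3}$. The sum of $\log(1/\sigma)$ over these steps is at most $C\eps\log(1/\eps)L$, so
\[D_{k,L}\geq(\bb L^2)^ke^{-C\eps\log(1/\eps)L}.\]
Since $h\log n=o(n)$, Proposition~\ref{prop:complete} gives $n!\,N_n\geq(9\bb n^2)^ne^{-C\eps\log(1/\eps)n-o(n)}$. Now let $\eps\to0$.
\end{proof}

\section{Balanced weights}\label{sec:balanced}

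We will rescale the $r$th coordinate of $\CC^L$ by $e^{\eta(r/L)/2}$, for a real continuous function $\eta$ on $[0,1]$. In this section we choose $\eta$, working in the limiting model provided by Lemma~\ref{lem:chord}.

For $p\in(0,1)$ and $\omega\in\RR^3$, consider the density
\[f(s)=\exp(\eta(t)+\omega_0+\omega_1s+\omega_2t)\quad\text{on }I_p,\]
with \emph{moment vector} $\beta=(\beta_0,\beta_1,\beta_2)=\int(1,s,t)f\,ds$. For $g\in C[0,1]$ put
\[\Sigma_g=\int g(t)\,(1,s,t)^\top(1,s,t)f\,ds,\qquad\Sigma=\Sigma_1.\]
The map $\omega\mapsto\beta$ has Jacobian matrix $\Sigma$. By the mean value parameterization of exponential families \cite[Theorem 3.6]{Bro86}, it is a diffeomorphism onto the cone
\[\mathcal C_p=\{\beta_0(1,\bar s,\bar t\,):\beta_0>0,\ p^2+\bar s^2<\bar t<1\}.\]
This cone does not depend on $\eta$. We write $f_\eta$ for the density with given $(p,\beta)$.

Let $H=z\beta_0+\beta_2$. Since $d\beta=\beta_0^2\,d\beta_0\,d\bar s\,d\bar t$ and $\int_0^1t(z+t)^{-3}dt=1/\kappa$, the measure
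\begin{equation}\label{eq:gibbs}
\frac\kappa\pi\,e^{-H}\,d\beta\,dp\qquad(0<p<1,\ \beta\in\mathcal C_p)
\end{equation}
is a probability measure. In this section $\EE$ refers to it. Define a measure $\rho_\eta$ of mass $3$ on $[0,1]$ by
\[\int g\,d\rho_\eta=\EE\tr(\Sigma^{-1}\Sigma_g).\]
It will describe how a random tangent space is distributed over the coordinates.

\begin{proposition}\label{prop:balanced}
For every $\delta>0$ there is $\eta\in C[0,1]$ with $\|\rho_\eta-3\,dt\|_{\mathrm{TV}}\leq\delta$.
\end{proposition}

The proof is by convex duality. A \emph{plan} is a measurable family of positive measures $\Pi_{p,\beta}$ on $I_p$ with moment vector $\beta$. Its \emph{load} is the expectation of the image of $\Pi_{p,\beta}$ under $s\mapsto t$. Let $\nu(t)=3/(z+t)$. The next lemma is where the value of $z$ is used.

\begin{lemma}\label{lem:plan}
There is a plan with load $\nu(t)\,dt$ that almost surely gives no mass to $s=0$.
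\end{lemma}

\begin{proof}
First place the mass $\beta_0$ on the two points with $t=\bar t$, with barycenter $\bar s$. This plan has load $\nu_0(t)=3\kappa t/(z+t)^4$. The mass at a given $t$ is distributed uniformly over the half-disc
\[\Omega_t=\{(p,\bar s):p>0,\ p^2+\bar s^2<t\}.\]
Both $(z+t)\nu_0$ and $(z+t)\nu$ have integral $3$. Moreover $\int\nu_0=1/z+2/(1+z)=\int\nu$ by \eqref{eq:z}. So $\nu_0$ and $\nu$ have the same mass and the same mean.

We have $2.642<\kappa<2.651$. The difference $\nu-\nu_0$ has the sign of the convex function $(z+t)^3-\kappa t$, which is positive at $0$ and $1$ and negative at $0.11$ and $0.63$. Let $t_-<0.11$ and $t_+>0.63$ be its zeros in $(0,1)$. Let $\nu_-$ and $\nu_+$ be the restrictions of $\nu-\nu_0$ to $[0,t_-]$ and $[t_+,1]$. For $t\in(t_-,t_+)$ we must move the fraction
\[\theta(t)=1-\frac{(z+t)^3}{\kappa t}\]
of the mass at $t$.

We use Hall's two-point splitting \cite{Hal68}. Draw $(u,w)$ with density proportional to $(w-u)\nu_-(u)\nu_+(w)$. Send the share $\alpha=(w-t)/(w-u)$ of the moved mass to $u$, and the rest to $w$. This preserves the mean of $t$. The mass arriving in $[0,t_-]$ has density proportional to $\nu_-$, and that arriving in $[t_+,1]$ has density proportional to $\nu_+$. Both factors equal $1$, since total mass and mean are preserved. So the new load is $\nu$.

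We need a bound on the density of $u$. We have $\nu_-\leq3/0.55$. With $x=0.11$,
\[\frac13\int\nu_-\geq\frac13\int_0^x(\nu-\nu_0)=\log\Big(1+\frac xz\Big)-\frac{\kappa x^2(3z+x)}{6z^2(z+x)^3}>0.074.\]
After integrating out $w$, the factor $w-u$ varies with $u$ by a ratio of at most $0.63/0.52$. So the density of $u$ is at most $0.63/(0.52\cdot0.55\cdot0.074)<30$. Its distribution function therefore satisfies $G(u)\leq\min(1,30u)$.

It remains to perform the splitting within each chord, preserving $\bar s$. This is possible, using the four points $\pm\sqrt{u-p^2}$ and $\pm\sqrt{w-p^2}$, whenever
\[p^2\leq u\quad\text{and}\quad|\bar s|\leq\alpha\sqrt{u-p^2}+(1-\alpha)\sqrt{w-p^2}.\]
The last expression is at least $\sqrt{1-p^2/u}\,(\alpha\sqrt u+(1-\alpha)\sqrt w)$. By concavity of the square root, the second factor is smallest for $w=1$, where it equals $h=(t+\sqrt u)/(1+\sqrt u)$. So the splitting is possible on the half-ellipse $p^2/u+\bar s^2/h^2\leq1$. These half-ellipses increase with $u$ and fill $\Omega_t$ at $u=t$. Their relative area is
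\[A_t(u)=\frac{\sqrt u\,(t+\sqrt u)}{t\,(1+\sqrt u)}.\]

We claim that $A_t(u)\geq\theta(t)\min(1,30u)$. Since $A_t(u)$ increases and $A_t(u)/u$ decreases, it suffices to check $u=1/30$, where $tA_t\geq0.154t+0.028$. Thus we need $(z+t)^3\geq\kappa(0.846t-0.028)$. This is trivial if the right side is negative. Otherwise the tangent line to $x^3$ at $x=0.865$ gives
\[(0.55+t)^3\geq2.244t-0.06\geq2.651\,(0.846t-0.028),\]
which proves the claim.

For a point of $\Omega_t$, let $X$ be the relative area of the smallest half-ellipse containing it. Then $X$ is uniform on $[0,1]$. Move the point if $X\leq\theta(t)$. In that case define $u$ by $\theta(t)G(u)=X$, and average over the conditional law of $w$. By the claim $A_t(u)\geq X$, so the splitting is possible. Finally, $p^2=u$ can occur only if $\bar s=0$, which is a null event.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
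Let $\lambda_\eta$ be the load of the plan $f_\eta\,ds$. The integral
\[\iint\exp\Big(-\int(z+t)f\,ds\Big)\det\Sigma\;d\omega\,dp=\frac\pi\kappa\]
does not depend on $\eta$. Replacing $\eta$ by $\eta+hg$ multiplies the integrand by $\exp(O(|h|(1+H)))$, so we may differentiate under the integral at $h=0$. This gives $\rho_\eta=(z+t)\lambda_\eta$. It therefore suffices to make $\lambda_\eta$ arbitrarily close to $\nu\,dt$.

We first smooth the plan $\Pi$ of Lemma~\ref{lem:plan}. For each $n$, convolve $(1-1/n)\Pi_{p,\beta}$ with the uniform distribution on $[-h,h]$, and restrict to $I_p$. Almost surely $\Pi_{p,\beta}$ has no mass at the endpoints. So for small enough $h=h(n,p,\beta)\leq1/n$, the missing moment vector lies in $\mathcal C_p$ and has mass at most $2\beta_0/n$. Add the density $f_0$ with that moment vector. The result is a bounded density $f$ with moment vector $\beta$. After replacing it by $f_0$ on an event of probability at most $2^{-n}$, we may assume that
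\begin{equation}\label{eq:entropy}
\EE\int f\log(f/f_0)\,ds<\infty.
\end{equation}

Let $g$ be bounded and measurable. The load of $\Pi$ is absolutely continuous and $s=0$ has no mass, so almost surely $\Pi_{p,\beta}$ is carried by the Lebesgue points of $s\mapsto g(t)$. Hence the loads of the smoothed plans converge to $\nu$ weakly in $L^1$. By Mazur's lemma, some convex combination of these plans has load within $\delta$ of $\nu$ in $L^1$. By convexity it still satisfies \eqref{eq:entropy}.

Now consider the functional on $C[0,1]$ given by
\[\mathcal F(\eta)=\EE\,\sup_f\int\big(\eta(t)f-f\log(f/f_0)\big)\,ds-\int_0^1\eta\nu\,dt,\]
where $f$ ranges over densities with moment vector $\beta$. On that set, the inner integral differs from $-\int f\log(f/f_\eta)$ by a constant, so the supremum is attained at $f_\eta$. It follows that $\mathcal F$ is Lipschitz, with G\^ateaux derivative $\lambda_\eta-\nu\,dt$.

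Testing with the plan just constructed shows that $\mathcal F(\eta)+\delta\|\eta\|_\infty$ is bounded below. Ekeland's principle \cite{Eke74} states that a continuous function $\mathcal J$ on a Banach space that is bounded below has a point $\eta$ with $\mathcal J(\eta')\geq\mathcal J(\eta)-\delta\|\eta'-\eta\|$ for all $\eta'$. For $\mathcal J=\mathcal F+\delta\|\cdot\|_\infty$, such a point satisfies $\|\lambda_\eta-\nu\,dt\|_{\mathrm{TV}}\leq2\delta$. Since $\delta$ was arbitrary, we are done.
\end{proof}

\section{Degrees of Gaussian secant varieties}\label{sec:random}

We now prove Proposition~\ref{prop:bulk}. The auxiliary parameters are chosen in the order $\eps,\delta,\gamma,q$, and then $L\to\infty$.

\subsection{Random components}
Fix a small $\eps>0$, let $\delta\leq\eps/4$, and take $\eta$ from Proposition~\ref{prop:balanced}. Rescale the coordinates of $\CC^L$ by $e^{\eta(\Lambda)/2}$. By \eqref{eq:h1} and \eqref{eq:chart}, the vectors
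\[y=e^{i\theta}U_\varphi\,e^{(\eta(\Lambda)+\omega_0+\omega_2\Lambda)/2}\,e^{-i\omega_1W/2}\,\psi(p),\qquad p\in(0,1),\ \omega\in\RR^3,\ \varphi,\theta\in[0,2\pi),\]
are moment vectors of pairwise distinct parameters $(a,\mu,v)$. We have $y=e^{\eta(\Lambda)/2}e^{\zeta_0+\zeta_2\Lambda}e^{\zeta_1W}\psi(0)$ in the holomorphic coordinates
\[\zeta_0=\tfrac12\omega_0-Lp^2+i\theta,\qquad\zeta_1=2Lp-\tfrac i2\omega_1,\qquad\zeta_2=\tfrac12\omega_2+iL\varphi.\]
Let $Y=\partial y/\partial\zeta$. Then $T=Y(Y^*Y)^{-1/2}$ is an $L\times3$ matrix whose columns are an orthonormal basis of the tangent space at $y$. By Lemma~\ref{lem:chord}, locally uniformly in $(p,\omega)$, the matrix $Y^*g(\Lambda)Y$ converges to the Gram matrix of $1,\,p+is,\,t$ for the measure $g(t)f\,ds$. In particular
\[\det(Y^*Y)\to\det\Sigma,\qquad\tr(T^*g(\Lambda)T)\to\tr(\Sigma^{-1}\Sigma_g),\qquad\langle(z+\Lambda)y,y\rangle\to H.\]
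The volume element of the cone over $\M_{L-1}$ is therefore
\begin{equation}\label{eq:dvol}
d\mathrm{vol}=(1+o(1))\,\frac{L^2}4\,d\beta\,dp\,d\varphi\,d\theta.
\end{equation}

Under \eqref{eq:gibbs}, $H$ has density $H^2e^{-H}/2$ and is independent of $(p,\bar s,\bar t\,)$. Condition on the event that $\eps\leq H\leq1/\eps$ and that
\[\Big(p,\ \frac{\bar t-p^2}{1-p^2},\ \frac{\bar s}{\sqrt{\bar t-p^2}}\Big)\]
lies in a compact box in $(0,1)^2\times(-1,1)$ of probability at least $1-\delta$. This event has probability at least $e^{-\eps}$. From now on a \emph{random component} $y$ has this conditioned law, with independent uniform angles $\varphi,\theta$.

By cutting at quantiles, partition the range of $(p,\beta,\varphi)$ into $q$ \emph{cells} of equal probability and arbitrarily small diameter. We take them so small that $H$ varies by at most $\eps$ on each. Write $\EE_\alpha$ for the expectation conditional on the cell $\alpha$.

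\begin{lemma}\label{lem:isotropy}
For a random component and large $L$, the following hold.
\begin{enumerate}
\item $\|\EE\,TT^*\|=O(1/L)$ and $\|\EE\,TT^*-\frac3LI\|_1\leq C\delta$.
\item Given $\gamma>0$, if the cells are small enough, independently of $L$, then
\[\frac1q\sum_\alpha\EE_\alpha\big\|T^*AT-\EE_\alpha T^*AT\big\|^2\leq\gamma\qquad\text{whenever }\|A\|\leq1.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The columns of $Y$ have the form $e^{i\theta}U_\varphi K_a(\omega)\psi(p)$, $a=0,1,2$. Each $K_a$ is a series in the operators $e^{\eta(\Lambda)/2}\Lambda^jW^l$, with coefficients continuous in $\omega$ and independent of $L$. It converges in norm, uniformly in $L$ and on our compact parameter set.

(1) Put $J[g]=\int g(p)\psi\psi^*dp$. Then $\|J[g]\|\leq\pi\|g\|_\infty/L$ and $\|J[g]\|_1\leq2\pi\|g\|_{L^1}$. Averaging over $\varphi$ shows that $\EE\,TT^*$ is the diagonal part of
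\[\sum_{a,b}\int K_a(\omega)\,J[g_{ab}(\cdot,\omega)]\,K_b(\omega)^*\,d\omega.\]
Here $g_{ab}$ is the density of $(p,\omega)$ times an entry of $(Y^*Y)^{-1}$. These functions converge uniformly to bounded functions of compact support. This gives the first bound.

Let $\rho_L$ be the step function equal to $L(\EE\,TT^*)_{rr}$ on $[r/L,(r+1)/L)$. It converges weakly to the analogue of $\rho_\eta$ for the conditioned law. Since $\tr(\Sigma^{-1}\Sigma_g)$ depends only on $(p,\bar s,\bar t\,)$, this limit is within $C\delta$ of $3\,dt$. It remains to show that $(\rho_L)$ is precompact in $L^1$.

Up to an arbitrarily small error in trace norm, we may replace the $g_{ab}$ by fixed Lipschitz functions. For Lipschitz $g$, the spectral theorem, \eqref{eq:h1} and \eqref{eq:h2} give
\[\Big\|J[g]-\frac\pi L\,g\Big(\frac{W+W^*}2\Big)\Big\|_1\leq\operatorname{Lip}(g)\int|\psi_L||\psi|\,dp=O(L^{-1/2}).\]
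Now approximate the $g_{ab}$ by polynomials in $p$ on $[-1,1]$, and truncate the series $K_a$. This approximates $L\,\EE\,TT^*$ by the diagonal part of a fixed polynomial in $W$, $W^*$ and continuous functions of $\Lambda$. With $O(1)$ bounded exceptions, its $r$th entry is within $o(1)$ of a fixed continuous function of $r/L$. This proves precompactness.

(2) Truncate the series $K_a$, replace $Y^*Y$ by its limit, and use $U_\varphi W=e^{i\varphi}WU_\varphi$. Up to a small uniform error, each entry of $T^*AT$ becomes a finite sum $\sum_jg_j(p,\omega,\varphi)\Rad_{A_j}(p,\varphi)$. Here $\|A_j\|\leq1$, and the $g_j$ are continuous and independent of $A$ and $L$. The pair $(p,\varphi)$ has a bounded density. So by Lemma~\ref{lem:radon}(2), $T^*AT$ is as close as we wish in mean square to a member of a fixed equicontinuous family. The claim follows.
\end{proof}

Let $k$ be the largest multiple of $2q$ with $3k\leq L$. Take independent components $y_1,\ldots,y_k$, where $y_j$ is conditioned on the cell $j\bmod q$. Put
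\[S=\sum_{j=1}^ky_j,\qquad G=\sum_{j=1}^kT_jT_j^*,\qquad x_0=e^{-3/\eps}.\]
We need configurations for which $S$ is small and $\det(x_0+G)$ is large. The first event is exponentially rare, so we must bound the failure probability of the second very strongly.

\subsection{The determinant}

\begin{lemma}\label{lem:det}
If $\delta$ and $\gamma$ are small enough in terms of $\eps$, then for large $L$,
\[\Pr\big(\det(x_0+G)<e^{-(1+2\eps)L}\big)\leq e^{-3L/\eps}.\]
\end{lemma}

\begin{proof}
We first bound the mean of $F=\log\det(x_0+G)$. For $x\geq2$ let $R=(x+G)^{-1}$, and let $R_j$ be the same resolvent with $T_j$ omitted. Let $g>0$ solve $xg+g/(1+g)=1$. This is the integral of $(x+\lambda)^{-1}$ against the Marchenko--Pastur law of ratio one. Put
\[\Delta=\frac1L\|\EE R-gI\|_1,\qquad\Delta'=\frac1k\sum_j\EE\|T_j^*R_jT_j-gI\|.\]
The resolvent identity gives
\[I=xR+\sum_jT_j(I+T_j^*R_jT_j)^{-1}T_j^*R_j.\]
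Replacing each inverse by $(1+g)^{-1}$ costs at most $L\Delta'/x$ in expected trace norm. Now $T_j$ is independent of $R_j$, and $\|R-R_j\|_1\leq3/x$. Also $\|\EE\,T_jT_j^*\|=O(1/L)$ by Lemma~\ref{lem:isotropy}(1). Taking expectations and using that lemma again, we get
\begin{equation}\label{eq:cav1}
2\Delta\leq\Big(x+\frac1{1+g}\Big)\Delta\leq\tfrac12\Delta'+C\delta+o(1).
\end{equation}

In $\Delta'$ we may replace $T_j$ by an independent copy $T$, and then $R_j$ by $R$ at a cost $O(1/L)$. By Lemma~\ref{lem:isotropy}(2), averaging $T$ over its cell costs at most $\sqrt\gamma$. Each entry of the average has the form $\tr(RB)$, with $B$ deterministic and $\|B\|=O(1/L)$. It changes by $O(1/L)$ when one component is resampled, so its variance is $O(1/L)$ by the Efron--Stein inequality. We may therefore replace $R$ by $\EE R$, and we obtain
\begin{equation}\label{eq:cav2}
\Delta'\leq\tr\big(|\EE R-gI|\;\EE\,TT^*\big)+\sqrt\gamma+o(1)\leq3\Delta+C\delta+\sqrt\gamma+o(1).
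\end{equation}

Together, \eqref{eq:cav1} and \eqref{eq:cav2} give $\Delta\leq C(\delta+\sqrt\gamma)+o(1)$ for every $x\geq2$. The expected spectral distributions of $G$ have mean at most $1$, so they are tight. As $L\to\infty$ and then $\delta,\gamma\to0$, they thus converge weakly to the Marchenko--Pastur law. For this law $\log\lambda$ has mean $-1$. Since $\log(x_0+\lambda)$ is continuous and bounded below, $\EE F\geq-(1+\eps)L$ for small $\delta,\gamma$ and large $L$.

For the tail bound, group the components into $k/q$ blocks, each with one component in every cell. Fix all blocks but one, and let $R$ now be the resolvent at $x_0$ with that block omitted. Up to a constant, $F$ is the log-determinant of $I+(T_\alpha^*RT_{\alpha'})_{\alpha,\alpha'}$, a bounded matrix of size $3q$. Its off-diagonal blocks have mean square $O(1/L)$, uniformly in $R$. So up to a bounded error that tends to $0$ in probability, $F$ is a constant plus the sum of the independent variables
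\[F_\alpha=\log\det(I+T_\alpha^*RT_\alpha).\]
These are bounded in terms of $\eps$, and Lemma~\ref{lem:isotropy}(2) gives $\sum_\alpha\Var F_\alpha\leq C_\eps q\gamma$, where $C_\eps$ depends only on $\eps$.

Let $b=4/\eps^2$, and let $\EE'$ average over the free block. For small $\gamma$ it follows that
\[\EE'e^{-b(F-\EE'F)}\leq(1+o(1))\,e^{C'_\eps q\gamma}\leq e^q.\]
By Jensen's inequality, the same bound holds for each increment of the Doob martingale that reveals one block at a time. Hence $\EE e^{-b(F-\EE F)}\leq e^k$, and $\Pr(F<\EE F-\eps L)\leq e^{k-4L/\eps}$.
\end{proof}

\subsection{The sum}
Put $\xi_r=z+r/L$, and let $\bar H\leq1/\eps$ be the mean of $H$ for a random component.

\begin{lemma}\label{lem:sum}
For large $L$ we have $\EE\,e^{-|S|^2/\eps}\geq e^{L-k\bar H-3\eps L}\prod_{r<L}(\eps\xi_r)\geq e^{-2L/\eps}$.
\end{lemma}

\begin{proof}
Let $\phi_\alpha(g)=\EE_\alpha e^{2i\re\langle y,g\rangle}$ for $g\in\CC^L$. This is real, because $\theta$ is uniform. Let $\mathsf P_0$ and $\mathsf P_1$ be the laws under which the $g_r$ are independent centered complex Gaussians, with variances $1/\eps$ and $\xi_r$, respectively. Then
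\[\EE\,e^{-|S|^2/\eps}=\int\prod_\alpha\phi_\alpha(g)^{k/q}\,d\mathsf P_0(g).\]
The integrand is nonnegative because $k/q$ is even. So we may restrict the integral to values of $g$ that are typical for $\mathsf P_1$.

Under $\mathsf P_1$, the first two moments of $\phi_\alpha$ are
\[\EE_\alpha e^{-\langle(z+\Lambda)y,y\rangle}\quad\text{and}\quad\EE_\alpha e^{-\langle(z+\Lambda)(y+y'),\,y+y'\rangle},\]
where $y'$ is an independent copy of $y$. The vector $y$ is bounded and lies in the image of $T$. So Lemma~\ref{lem:isotropy}(1) gives $\EE_\alpha|\langle(z+\Lambda)y,y'\rangle|^2=O(1/L)$, and the variance of $\phi_\alpha$ tends to $0$. By Jensen's inequality, with $\mathsf P_1$-probability tending to $1$ we have $\phi_\alpha\geq e^{-\EE_\alpha H-o(1)}$ for all $\alpha$. By the law of large numbers, also with probability tending to $1$,
\[\frac{d\mathsf P_0}{d\mathsf P_1}=\prod_r\eps\xi_r\,e^{(1/\xi_r-\eps)|g_r|^2}\geq e^{(1-2\eps)L}\prod_r\eps\xi_r.\]
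This proves the first inequality. The second holds for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
Let $\mathcal G$ be the set of $k$-tuples of components with $k/q$ members in each cell and with $\det(x_0+G)\geq e^{-(1+2\eps)L}$. There are $q^ke^{-o(L)}$ such assignments of indices to cells. By \eqref{eq:gibbs} and \eqref{eq:dvol}, on the cell $\alpha$ the volume is at least
\[\frac{\pi^3L^2}{\kappa q}\,e^{\EE_\alpha H-3\eps}\]
times the conditional law of that cell. By Lemma~\ref{lem:det}, imposing the determinant condition at most halves the expectation in Lemma~\ref{lem:sum}. The factors $e^{\pm k\bar H}$ cancel, and we get
\begin{equation}\label{eq:good}
\int_{\mathcal G}e^{-|S|^2/\eps}\,d\mathrm{vol}^k\geq\Big(\frac{\pi^3L^2}\kappa\Big)^ke^{L-C\eps L}\prod_{r<L}(\eps\xi_r).
\end{equation}

For a set $J$ of columns of $(T_1\ \cdots\ T_k)$, let $\Delta_J$ be their Gram determinant. The columns are unit vectors, so $\Delta_J\leq1$, and deleting columns cannot decrease $\Delta_J$. We have
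\[\det(x_0+G)=\sum_Jx_0^{L-|J|}\Delta_J.\]
The terms with $|J|\leq(1-\eps)L$ contribute at most $2^Le^{-3L}$. There are at most $e^{C\eps\log(1/\eps)L}$ other terms. So at every point of $\mathcal G$, one of these has $\Delta_J\geq e^{-L-C\eps\log(1/\eps)L}$. This set $J$ omits at most $\eps L$ columns. Hence there is a set $\mathcal I$ of $k'=k-\lceil\eps L\rceil$ components whose $3k'$ columns have Gram determinant at least $e^{-L-C\eps\log(1/\eps)L}$.

Fix $\mathcal I$ and the components outside it, and let $x$ be the sum of the latter. The Gram determinant of $(T_j)_{j\in\mathcal I}$ times $d\mathrm{vol}^{k'}$ is the measure $\det(d\Phi^*d\Phi)$ of Lemma~\ref{lem:volume}(1), for $\Phi=\Phi_{k',L}$. By \eqref{eq:dvol}, each remaining component ranges over a set of volume at most $C\eps^{-3}L^2$. Summing over $\mathcal I$ gives
\[e^{-L-C\eps\log(1/\eps)L}\int_{\mathcal G}e^{-|S|^2/\eps}\,d\mathrm{vol}^k\leq\binom k{k'}(C\eps^{-3}L^2)^{k-k'}(\pi\eps)^{3k'}D_{k',L}.\]
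Insert \eqref{eq:good}. Since $\kappa^{-k}\prod_r\xi_r=\bb^ke^{o(L)}$ and $L-3k'=3\eps L+O(1)$, the proposition follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Gamma and inverse Gaussian identifiability degrees}\label{sec:others}

We now combine Theorem~\ref{thm:main} with the Gr\"obner bases of \cite{HSY23}. The first statement below explains why the Gaussian entry is the smallest in each column of \cite[Table 1]{HSY23}.

\begin{theorem}\label{thm:others}
For all $k$ we have $N_k^\Gamma\geq N_k$ and $N_k^\IG\geq N_k$. Moreover,
\[(\cc k)^ke^{-o(k)}\leq N_k^\Gamma\leq(11.81\,k)^ke^{o(k)},\qquad(\cc k)^ke^{-o(k)}\leq N_k^\IG\leq(2\cc k)^ke^{o(k)}.\]
\end{theorem}

\begin{proof}
Both families are birationally parameterized by mean and variance. For $h\neq0$, let $X$ have mean $1+h\mu$ and variance $h^2v$. The first two cumulants of $(X-1)/h$ are $\mu$ and $v$. For $r\geq3$, the $r$th cumulant is
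\[c_r\,h^{r-2}v^{r-1}(1+h\mu)^{2-r},\]
with $c_r=(r-1)!$ for the gamma distribution and $c_r=(2r-3)!!$ for the inverse Gaussian. Passing from the moments of $X$ to those of $(X-1)/h$ is an invertible linear map, so it does not change the identifiability degree. As $h\to0$, the resulting moment maps converge locally uniformly to $\Phi_{k,3k}$. The $k!\,N_k$ nondegenerate points of a generic fiber persist for small $h$. This proves the lower bounds.

Both families are closed under scaling, so \eqref{eq:bezout} applies to them. By \cite[Proposition 3.4]{HSY23}, the inverse Gaussian moment variety has the initial ideal
\[(m_2,\ldots,m_{d-2})^3+m_1^2\,(m_1,\ldots,m_{d-2})^2.\]
The quotient is free of rank $(d-1)^2$ over $\CC[m_0,m_{d-1},m_d]$. So Proposition~\ref{prop:upper} holds with $(d-1)^2$ in place of $\binom d2$, which gives the constant $2\cc$.

By \cite[Proposition 4.4]{HSY23}, the gamma moment variety has the initial ideal $(m_im_jm_l:0<i\leq j<l<d)$. Its components are the planes with coordinates $m_0,m_i,m_d$, for $0<i<d$. Setting $m_i=1$ shows that the $i$th plane has multiplicity $i$. Hence
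\[V=\sum_{i=1}^{d-1}\frac i{w(w+i)(w+d)}.\]
Taking $w=6k$ in \eqref{eq:bezout} gives the constant $9e\,(27/4e)^3\,(1-2\log\frac32)/6<11.81$.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Other distributions}
The proof of Proposition~\ref{prop:bulk} relies on almost all of the volume of the Gaussian moment variety being carried by the chords of Lemma~\ref{lem:chord}. We do not know a substitute for this description in the other two families.

\begin{problem}
Is the bound \eqref{eq:bezout}, with the best choice of $w$, sharp up to a factor $e^{o(k)}$ for the gamma and inverse Gaussian distributions?
\end{problem}

\subsection{Finer asymptotics}
The computed values give $N_k/(\cc k)^k\approx0.025,\ 0.0098,\ 0.0050$ for $k=2,3,4$. This is compatible with polynomial decay, which our method cannot detect.

\begin{problem}
Is the factor $e^{o(k)}$ in Theorem~\ref{thm:main} asymptotic to a constant times a power of $k$?
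\end{problem}

\begin{thebibliography}{HRSY24}
\small

\bibitem[AFS16]{AFS16} C.~Am\'endola, J.-C.~Faug\`ere and B.~Sturmfels. Moment varieties of Gaussian mixtures. \emph{J. Algebr. Stat.} 7 (2016), 14--28.

\bibitem[ALR16]{ALR16} C.~Am\'endola, J.~Lindberg and J.~I.~Rodriguez. Solving parameterized polynomial systems with decomposable projections. arXiv:1612.08807.

\bibitem[ARS18]{ARS18} C.~Am\'endola, K.~Ranestad and B.~Sturmfels. Algebraic identifiability of Gaussian mixtures. \emph{Int. Math. Res. Not.} 2018, 6556--6580.

\bibitem[Bro86]{Bro86} L.~D.~Brown. \emph{Fundamentals of Statistical Exponential Families}. Institute of Mathematical Statistics, 1986.

\bibitem[BZ08]{BZ08} Z.~Bai and W.~Zhou. Large sample covariance matrices without independence structures in columns. \emph{Statist. Sinica} 18 (2008), 425--442.

\bibitem[Chi89]{Chi89} E.~M.~Chirka. \emph{Complex Analytic Sets}. Kluwer, 1989.

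\bibitem[Don01]{Don01} S.~K.~Donaldson. Scalar curvature and projective embeddings, I. \emph{J. Differential Geom.} 59 (2001), 479--522.

\bibitem[EK95]{EK95} A.~Edelman and E.~Kostlan. How many zeros of a random polynomial are real? \emph{Bull. Amer. Math. Soc.} 32 (1995), 1--37.

\bibitem[Eke74]{Eke74} I.~Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.} 47 (1974), 324--353.

\bibitem[Fol89]{Fol89} G.~B.~Folland. \emph{Harmonic Analysis in Phase Space}. Princeton University Press, 1989.

\bibitem[Hal68]{Hal68} W.~J.~Hall. On the Skorokhod embedding theorem. Technical Report 33, Stanford University, 1968.

\bibitem[HRSY24]{HRSY24} O.~Henriksson, K.~Ranestad, L.~Seccia and T.~Yu. Moment varieties of the inverse Gaussian and gamma distributions are nondefective. arXiv:2409.18421.

\bibitem[HSY23]{HSY23} O.~Henriksson, L.~Seccia and T.~Yu. Moment varieties from inverse Gaussian and gamma distributions. arXiv:2312.10433.

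\bibitem[LAR21]{LAR21} J.~Lindberg, C.~Am\'endola and J.~I.~Rodriguez. Estimating Gaussian mixtures using sparse polynomial moment systems. arXiv:2106.15675.

\bibitem[MOP19]{MOP19} A.~Marian, D.~Oprea and R.~Pandharipande. The combinatorics of Lehn's conjecture. \emph{J. Math. Soc. Japan} 71 (2019), 299--308.

\bibitem[MP67]{MP67} V.~A.~Marchenko and L.~A.~Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR-Sb.} 1 (1967), 457--483.

\bibitem[MSY08]{MSY08} D.~Martelli, J.~Sparks and S.-T.~Yau. Sasaki--Einstein manifolds and volume minimisation. \emph{Comm. Math. Phys.} 280 (2008), 611--673.

\bibitem[Pea94]{Pea94} K.~Pearson. Contributions to the mathematical theory of evolution. \emph{Philos. Trans. Roy. Soc. London A} 185 (1894), 71--110.

\bibitem[PP09]{PP09} A.~Pajor and L.~Pastur. On the limiting empirical measure of eigenvalues of the sum of rank one matrices with log-concave distribution. \emph{Studia Math.} 195 (2009), 11--29.

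\bibitem[Sze75]{Sze75} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society, 1975.

\bibitem[Voi19]{Voi19} C.~Voisin. Segre classes of tautological bundles on Hilbert schemes of surfaces. \emph{Algebr. Geom.} 6 (2019), 186--195.

\bibitem[VR89]{VR89} K.~Vogel and H.~Risken. Determination of quasiprobability distributions in terms of probability distributions for the rotated quadrature phase. \emph{Phys. Rev. A} 40 (1989), 2847--2849.

\end{thebibliography}

\end{document}
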